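\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}

\title{\large A SHORT PROOF OF THE ALMOST ALL GOLDBACH THEOREM FOR PRIMES OF THE FORM $x^2+y^2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ter\"av\"ainen proved that almost every even integer satisfying a necessary condition modulo $9$ is a sum of two primes of the form $x^2+y^2+1$. We give a shorter proof, which needs no transference principle, restriction theory or Bohr sets. It rests on a sieve minorant for these primes whose Fourier transform is uniformly close to that of an explicit nonnegative function. The proof also reduces the number of exceptions up to $N$ from $o(N)$ to $O(N(\log N)^{-C})$ for every $C$, and the ternary theorem follows as a corollary.
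\end{abstract}

\section{Introduction}

Throughout, $\PP$ is the set of primes $p$ for which $p-1$ is a sum of two squares. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:binary}
For every fixed $C>0$, all but $O_C(N(\log N)^{-C})$ of the even positive integers $n\leq N$ with $n\not\equiv 5,8\pmod 9$ are sums of two elements of $\PP$.
\end{theorem}

With $o(N)$ exceptions, this is the main theorem of Ter\"av\"ainen \cite[Theorem 1.1]{T}. He points out that he does not obtain an arbitrary power of the logarithm, and we know of no later improvement. Before that, Matom\"aki \cite{Mat08} and Tolev \cite{Tol} had treated sums in which only one of the two primes lies in $\PP$. The stronger bound lets us deduce the ternary result \cite[Theorem 1.2]{T} in a few lines.

\begin{theorem}\label{thm:ternary}
Every sufficiently large odd integer is a sum of three elements of $\PP$.
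\end{theorem}

Linnik \cite{Lin} showed that $\PP$ is infinite. Iwaniec \cite{Iw72,Iw76} found the order of its counting function by combining the semilinear and linear sieves, and Jiang, Lau and L\"u \cite{JLL} recently obtained an asymptotic formula by much deeper methods. Like \cite{T}, we use Iwaniec's sieve. It gives a minorant for $1_{\PP}$, but one that takes negative values, so it cannot simply be inserted for both summands. In \cite{T} this is overcome by a version of the transference principle of Matom\"aki and Shao \cite{MS}. That route requires an enveloping sieve, a restriction theorem, and a lower bound for $\PP$ in Bohr sets.

We instead approximate the minorant, at all frequencies, by a nonnegative function. The two summands can then be minorized one after the other, and Parseval's identity controls the errors. This use of a nonnegative model is due to Grimmelt \cite{Gr} and to Grimmelt and Ter\"av\"ainen \cite{GT}. The paper \cite{GT}, which models Chen primes by rough numbers, is the closest to ours in strategy. With it, Sections 2, 4, 5 and 7 of \cite{T} become unnecessary. Three further changes shorten what remains.

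First, we remove \emph{all} small primes other than $2$ and $3$ from $p-1$, including the harmless ones that are $\equiv1\pmod 4$. Both terms of the minorant then have the same model up to a constant factor, and there are no singular products to match. (A preliminary sieve is also combined with Iwaniec's method by Mousavi \cite{Mou}, for sums of an element of $\PP$ and the square of a prime.)

Second, we weight the two large prime factors in the switched term symmetrically. The sieve constants then follow from Mertens' estimates in closed form. This replaces the use of Perron's formula, Wirsing's theorem and numerical integration in \cite[Section 6]{T}.

Third, the type II sums lead to phases $\xi r^2t$, which in \cite[Section 8]{T} are handled by a lemma of Mikawa \cite{Mik}, together with a separate argument for small $r$. We pass to the phases $\xi(r^2+r'^2)t$ by Cauchy's inequality. This variant of Weyl differencing has no diagonal term and covers all ranges at once.

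The sieve levels $\frac37$ and $\frac12$ and the factorization arguments of Section \ref{sec:factor} are taken from \cite{T}. The first half of the proof of Lemma \ref{le:typeII} follows Mikawa's method, as developed in \cite{Mat09,MS}. All of these arguments are given in full. We quote only classical tools: Mertens' estimates, the fundamental lemma, the main terms of the linear and semilinear sieves, Vaughan's identity, Vinogradov's bound for sums of minima, and the Bombieri--Vinogradov theorem with its convolution form. We do not reprove Theorems 1.3--1.5 of \cite{T}, or the remark made there on the number of representations.

\subsection{Structure of the proof}

Section \ref{sec:model} states the key result, Proposition \ref{prop:model}, and Section \ref{sec:deduce} derives both theorems from it. In Section \ref{sec:sieve} we construct the minorant and reduce Proposition \ref{prop:model} to a Fourier approximation. That approximation is proved in Section \ref{sec:verify}, using the exponential sum estimates of Section \ref{sec:sums} and the factorization lemma of Section \ref{sec:factor}.

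\subsection{Notation}

The letter $p$ denotes a prime, $N$ is large, and
\[
L=\log N,\quad w=\exp(L^{1/3}),\quad H=\exp(L^{2/3}),\quad I=(N/5,N],\quad P=\prod_{5\leq p<w}p.
\]
Thus $w$ exceeds every fixed power of $L$, and $H=N^{o(1)}$ exceeds every fixed power of $w$. We put
\[
\rho(n)=1_{(n,P)=1},\qquad V=\prod_{p<w}\Big(1-\frac1p\Big)^{-1}.
\]
We write $n\sim K$ for $K\leq n<2K$, and $\|\cdot\|$ for the distance to the nearest integer. The functions $\Lambda,\mu,\varphi,\tau,\tau_3$ have their usual meanings, and $\Lambda'$ is the restriction of $\Lambda$ to the primes. With $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\sum_x f(x)e(\xi x)$, the relation $f_1\approx f_2$ means that
\[
\sup_{\xi\in\mathbb R}|\widehat{f_1}(\xi)-\widehat{f_2}(\xi)|\ll NL^{-A}\quad\text{for every fixed }A.
\]
Implied constants may depend on the fixed exponents $A$, $B$, $C$, but on nothing else.

\section{A nonnegative model}\label{sec:model}

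The primes $2$ and $3$ are dealt with by fixing a residue class, much as in \cite[Section 3]{T}.

\begin{definition}
Let $U=2^J3^3$ with $J\geq3$. A residue class $b\pmod U$ is \emph{admissible} if

(i) $b-1\equiv 2^i\pmod{2^{i+2}}$ for some $1\leq i\leq J-2$, and

(ii) $b-1\equiv1\pmod 3$ or $b-1\equiv\pm9\pmod{27}$.
\end{definition}

Put $c=2^i$ in the first case of (ii), and $c=9\cdot2^i$ in the second. Then $c$ is a sum of two squares, $12c\mid U$, and every $x\equiv b\pmod U$ satisfies
\begin{equation}\label{eq:local}
(x,6)=1,\qquad x-1=ck\quad\text{with}\quad k\equiv1\pmod 4,\quad 3\nmid k.
\end{equation}
The model for $\PP$ in this class is
\[
\M_b(x)=1_{X_b}(x)\,\rho(x(x-1)),\qquad\text{where}\quad X_b=\{x\in I:\ x\equiv b\pmod U\}.
\]

\begin{proposition}\label{prop:model}
Let $U\leq L^C$, and let $b\pmod U$ be admissible. There is a real function $F_b$, supported on $X_b$, such that
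\[
F_b\leq 100L\cdot1_{\PP}\qquad\text{and}\qquad F_b\approx\M_b.
\]
\end{proposition}

We handle $\rho$ by the following form of the fundamental lemma.

\begin{lemma}\label{le:fund}
There are weights $\eta_u\in[-1,1]$, supported on $u\mid P$ with $u\leq H$, that have the following properties.

\textup{(i)} If $h$ is multiplicative and $0\leq h(p)\leq4/p$ for $p\mid P$, then
\[
\sum_u\eta_uh(u)=\prod_{p\mid P}(1-h(p))+O(1/w).
\]

\textup{(ii)} Let $\tilde\rho(n)=\sum_{u\mid n}\eta_u$. If $f(x)$ is a product of at most four factors $x-a$ with $a\in\mathbb Z$, then
\[
\sum_{x\in I}|\rho(f(x))-\tilde\rho(f(x))|\ll N/w.
\]
\end{lemma}

\begin{proof}
Apply the fundamental lemma \cite[Lemma 6.3]{IK} in dimension $4$ with level $H$. Its relative error is $O(e^{-\log H/\log w})=O(1/w)$. It gives two sequences $\eta^{\pm}_u$ of the required size and support, both satisfying (i), such that $\sum_{u\mid n}\eta_u^-\leq\rho(n)\leq\sum_{u\mid n}\eta^+_u$. Take $\eta=\eta^+$. If $uh(u)$ is the number of roots of $f$ modulo $u$, then the sum in (ii) is at most
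\[
|I|\sum_u(\eta_u^+-\eta_u^-)h(u)+O(H^2)\ll N/w.\qedhere
\]
\end{proof}

\section{Deducing the theorems from the model}\label{sec:deduce}

We first solve the problem modulo $U$, and then for the model.

\begin{lemma}\label{le:local}
If $n$ is even, $n\not\equiv5,8\pmod 9$ and $2^{J-3}\nmid n-2$, then $n\equiv b_1+b_2\pmod U$ for some admissible $b_1,b_2$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to split $n-2$ as $(b_1-1)+(b_2-1)$ modulo $2^J$ and modulo $27$ separately. Write $n-2=2^is$ with $s$ odd and $1\leq i\leq J-4$. Modulo $2^J$, use $2^{i+2}+2^i(s-4)$ if $s\equiv1\pmod 4$, and $2^{i+1}+2^i(s-2)$ if $s\equiv3\pmod 4$. Modulo $27$, use $1+(n-3)$ if $n-2\equiv2\pmod 3$, and $9+(n-11)$ if $n-2\equiv1\pmod 3$. In the remaining case $9\mid n-2$, and one of $9+9$, $9-9$, $-9-9$ works.
\end{proof}

\begin{lemma}\label{le:modelsum}
Let $U\leq L^C$, let $b_1,b_2$ be admissible, and let $n\in(N/2,N]$ satisfy $n\equiv b_1+b_2\pmod U$. Then
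\[
\sum_{x+y=n}\M_{b_1}(x)\M_{b_2}(y)\gg\frac{N}{UL^{4/3}}.
\]
\end{lemma}

\begin{proof}
Keep only the terms with $N/5<x\leq3N/10$ and $x\equiv b_1\pmod U$. For these, $n-x\in X_{b_2}$. By Lemma \ref{le:fund} with $f(x)=x(x-1)(x-n)(x-n+1)$, they contribute at least
\[
\frac N{10U}\prod_{p\mid P}\Big(1-\frac4p\Big)-O(N/w)\gg\frac N{U(\log w)^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary} assuming Proposition \ref{prop:model}]
By dyadic summation it suffices to count the exceptions in $(N/2,N]$. Take $J$ maximal with $U\leq L^C$, and discard the $O(NL^{-C})$ integers $n$ with $2^{J-3}\mid n-2$. Fix admissible $b_1,b_2$, and let $E$ be the set of $n\in(N/2,N]$ with $n\equiv b_1+b_2\pmod U$ and $n\notin\PP+\PP$. The symmetric bilinear form
\[
T(f_1,f_2)=\sum_{x+y\in E}f_1(x)f_2(y)=\int_0^1\widehat{f_1}(\xi)\widehat{f_2}(\xi)\widehat{1_E}(-\xi)\,d\xi
\]
satisfies $|T(f_1,f_2)|\leq\|\widehat{f_1}\|_\infty\|f_2\|_2N^{1/2}$, by Cauchy's inequality and Parseval's identity. Let $f=100L\cdot1_{\PP\cap I}$. Since $f\geq0$ and $\M_{b_1}\geq0$, Proposition \ref{prop:model} gives
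\begin{align*}
0=T(f,f)&\geq T(F_{b_1},f)=T(\M_{b_1},f)+O(N^2L^{-A}),\\
T(\M_{b_1},f)&\geq T(\M_{b_1},F_{b_2})=T(\M_{b_1},\M_{b_2})+O(N^2L^{-A}).
\end{align*}
Hence $T(\M_{b_1},\M_{b_2})\ll N^2L^{-A}$, and Lemma \ref{le:modelsum} yields $|E|\ll NUL^{4/3-A}$. By Lemma \ref{le:local}, at most $U^2$ such sets $E$ cover the remaining exceptions. We finish by taking $A=4C+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Let $n$ be large and odd, and take $N=n/2$, $U=216$. The classes $11$ and $19$ are admissible, and one of them, say $b$, has $n-b\not\equiv2\pmod 3$. Lemma \ref{le:modelsum} implies $\widehat{\M_b}(0)\gg NL^{-4/3}$. So Proposition \ref{prop:model}, at the frequency $0$, shows that $|\PP\cap X_b|\gg NL^{-7/3}$. For $p\in\PP\cap X_b$, the number $n-p$ is even and $\not\equiv5,8\pmod 9$. By Theorem \ref{thm:binary} with $C=3$, one of these numbers lies in $\PP+\PP$.
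\end{proof}

\section{A sieve minorant for primes of the form $x^2+y^2+1$}\label{sec:sieve}

From now on we fix $U\leq L^C$ and an admissible $b$, and write $X=X_b$ and $\M=\M_b$. Put $N_0=N/H^6$ and $z=N_0^{1/3}$. Among the products $d=p_1\cdots p_\nu$ with $\nu\geq0$ and $z>p_1>\dots>p_\nu\geq w$, define
\begin{align*}
\D^-&=\{d:\ p_j\equiv3\pmod 4\text{ for all }j,\ \ p_1\cdots p_{j-1}p_j^2<N_0^{3/7}\text{ for even }j\},\\
\D^+&=\{d:\ p_1\cdots p_{j-1}p_j^3<N_0^{1/2}\text{ for odd }j\}.
\end{align*}
These sets support the lower bound semilinear sieve of level $N_0^{3/7}=z^{9/7}$ and the upper bound linear sieve of level $N_0^{1/2}=z^{3/2}$. Their elements are smaller than the respective levels. Let
\[
\theta^\pm(n)=\sum_{d\mid n,\ d\in\D^\pm}\mu(d).
\]

We use the following standard facts about these sieves \cite[Chapter 11, in particular Theorems 11.12 and 11.13]{FI}. We have $\theta^+\geq0$. If $n$ has a prime factor $p\equiv3\pmod 4$ in $[w,z)$, then $\theta^-(n)\leq0$, and otherwise $\theta^-(n)=1$. Next, let $h$ be multiplicative, with $0\leq h(p)<1$ at the sifting primes and $h(p)=0$ elsewhere. Say that $h$ has dimension $\kappa$ if
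\[
\prod_{y_1\leq p<y_2}(1-h(p))^{-1}\leq\Big(\frac{\log y_2}{\log y_1}\Big)^{\kappa}\Big(1+O\Big(\frac1{\log y_1}\Big)\Big)\qquad(2\leq y_1<y_2).
\]
Then, for level $z^s$ with $1\leq s\leq 3$, and uniformly in $h$,
\begin{align}
\sum_{d\in\D^-}\mu(d)h(d)&\geq\bigg(\sqrt{\frac{e^\gamma}{\pi s}}\int_1^s\frac{dt}{\sqrt{t(t-1)}}+o(1)\bigg)\prod_{p<z}(1-h(p))&&(\kappa=\tfrac12),\label{eq:semi}\\
\sum_{d\in\D^+}\mu(d)h(d)&\leq\Big(\frac{2e^\gamma}s+o(1)\Big)\prod_{p<z}(1-h(p))&&(\kappa=1).\label{eq:lin}
\end{align}

The weight $\theta^-(x-1)$ does not exclude those $x$ for which $x-1$ has two large prime factors $\equiv3\pmod 4$, so we subtract a second term. Let $\mathcal G$ be the set of positive integers all of whose prime factors are $\geq w$ and $\equiv1\pmod 4$. Define
\[
g(mp)=\frac{L}{\log(N/(Hm))}\qquad\text{for}\quad m\in\mathcal G,\quad p\equiv3\pmod 4,\quad z\leq p\leq\frac N{mz},
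\]
and let $g$ vanish elsewhere. Here $m\leq N/z^2=N^{1/3+o(1)}$, so $0\leq g\leq2$. The support of $g$ lies in $[z,N/z]$. Put
\[
\Lambda^*(x)=\sum_{c\ell p=x-1}g(\ell)\log p.
\]
For $x\in I$ we have $0\leq\Lambda^*(x)\leq2L$, and every nonzero term has $\ell,p>N^{1/4}$. The two terms of the minorant are
\begin{equation}\label{eq:F}
\begin{split}
F^-(x)&=1_X(x)\,\Lambda'(x)\,\rho(x-1)\,\theta^-(x-1),\\
F^+(x)&=1_X(x)\,\Lambda^*(x)\,\rho(x)\,\theta^+(x).
\end{split}
\end{equation}
Both vanish outside the support of $\M$.

\begin{lemma}\label{le:pointwise}
We have $F^--F^+\leq L\cdot1_{\PP}$.
\end{lemma}

\begin{proof}
As $F^-\leq L$ and $F^+\geq0$, it suffices to show that $F^+(x)\geq L$ when $F^-(x)>0$ and $x\notin\PP$. Such an $x$ is prime, so $\rho(x)\theta^+(x)=1$. The number $k$ in \eqref{eq:local} is not a sum of two squares, has no prime factor below $w$, and has no prime factor $\equiv3\pmod 4$ below $z$. Since $k\equiv1\pmod 4$ and $k<z^4$, it follows that $k=mp_1p_2$ with $m\in\mathcal G$ and distinct primes $p_1,p_2\geq z$ that are $\equiv3\pmod 4$. Using $N/H\leq k\leq N$, we get
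\[
\Lambda^*(x)\geq g(mp_1)\log p_2+g(mp_2)\log p_1=\frac{L\log(k/m)}{\log(N/(Hm))}\geq L.\qedhere
\]
\end{proof}

The densities of $F^-$ and $F^+$ relative to $\M$ will turn out to be $V\delta^-$ and $V\delta^+$, where
\[
\delta^-=\sum_{d\in\D^-}\frac{\mu(d)}{\varphi(d)},\qquad
\delta^+=\sum_\ell\frac{g(\ell)}\ell\sum_{\substack{d\in\D^+\\(d,\ell)=1}}\frac{\mu(d)}{\varphi(d)}.
\]
Trivially $V\delta^\pm\ll L^3$.

\begin{lemma}\label{le:positive}
For large $N$ we have $V(\delta^--\delta^+)\geq1/100$.
\end{lemma}

\begin{proof}
Put $\sigma=(\log w/\log z)^{1/2}$. By \eqref{eq:semi} with $s=\frac97$ and Mertens' estimates modulo $4$,
\begin{equation}\label{eq:lower}
\delta^-\geq(c^-+o(1))\sigma,\qquad c^-=\sqrt{\frac{7e^\gamma}{9\pi}}\,\log\frac{11+6\sqrt2}7=0.6798\ldots.
\end{equation}
An integer $\ell$ in the support of $g$ has at most $L$ prime factors, all of them $\geq w$. Omitting these primes changes the product in \eqref{eq:lin} by a factor $1+o(1)$. Hence \eqref{eq:lin} with $s=\frac32$ gives
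\begin{equation}\label{eq:upper}
\delta^+\leq\Big(\frac{4e^\gamma}3+o(1)\Big)\sigma^2\sum_\ell\frac{g(\ell)}\ell.
\end{equation}

Let $Z=N/z^2=z^{1+o(1)}$. Uniformly for $m=Z^t\in\mathcal G$ with $0\leq t\leq1$, we have
\[
\sum_{\substack{z\leq p\leq N/(mz)\\p\equiv3\ (4)}}\frac{g(mp)}p=\frac3{3-t}\cdot\frac{\log(2-t)}2+o(1).
\]
The trapezoid rule gives $\log y\leq(y-1)(y+1)/(2y)$ for $y\geq1$. Taking $y=2-t$, we see that the main term above is at most
\[
\frac34\cdot\frac{1-t}{2-t}=\frac34\int_t^1\frac{dv}{(2-v)^2}.
\]
Moreover, uniformly for $0\leq v\leq1$,
\[
\sum_{\substack{m\in\mathcal G\\m\leq Z^v}}\frac1m\leq\prod_{\substack{w\leq p\leq Z^v\\p\equiv1\ (4)}}\Big(1-\frac1p\Big)^{-1}\leq\frac{\sqrt v+o(1)}\sigma.
\]
(This includes the case of an empty product, since $\sigma\to0$.) Interchanging the sum over $m$ and the integral, we obtain
\[
\sigma\sum_\ell\frac{g(\ell)}\ell\leq\frac34\int_0^1\frac{\sqrt v\,dv}{(2-v)^2}+o(1)=\frac34\Big(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Big)+o(1).
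\]
So \eqref{eq:upper} becomes
\[
\delta^+\leq(c^++o(1))\sigma,\qquad c^+=e^\gamma\Big(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Big)=0.6710\ldots.
\]
With \eqref{eq:lower}, this gives $\delta^--\delta^+\geq0.008\sigma$. Finally $V\sigma\to\sqrt3e^\gamma>3$, because $\log w=L^{1/3}$.
\end{proof}

By Lemmas \ref{le:pointwise} and \ref{le:positive}, the function
\[
F_b=\frac{F^--F^+}{V(\delta^--\delta^+)}
\]
satisfies Proposition \ref{prop:model}, once the following is proved.

\begin{proposition}\label{prop:approx}
For each choice of sign, $F^\pm\approx V\delta^\pm\M$.
\end{proposition}

\section{Type I and II sums twisted by additive characters}\label{sec:sums}

We call $\xi\in\mathbb R$ \emph{$Q$-minor} if $\|q\xi\|>Q/N$ for all integers $1\leq q\leq Q$. In this section $1\leq Q\leq w$, the number $\xi$ is $Q$-minor, and $\J$ denotes a subinterval of $[1,N]$. All our estimates come from the next one.

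\begin{lemma}\label{le:vino}
We have
\[
\sum_{n\leq N/w}\tau_3(n)\min\Big\{\frac Nn,\frac1{\|\xi n\|}\Big\}\ll NL^5Q^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $a,q$ with $1\leq q\leq N/Q$ and $|q\xi-a|\leq Q/N$. Then $q>Q$ and $|\xi-a/q|\leq q^{-2}$. Under the latter condition, Vinogradov's bound \cite[Lemma 2.2]{Va} says that the sum without the factor $\tau_3(n)$ is $\ll(N/q+N/w+q)L$, and this is $\ll NL/Q$. Now apply Cauchy's inequality and $\sum_{n\leq N}\tau_3(n)^2N/n\ll NL^9$.
\end{proof}

\begin{lemma}\label{le:typeI}
We have
\[
\sum_{d\leq N^{1/2}}\sum_{m\leq N^{1/3}}\max_{\J}\bigg|\sum_{\substack{n:\ mn\in\J\\mn\equiv1\ (d)}}e(\xi mn)\bigg|\ll NL^5Q^{-1/2}.
\]
\end{lemma}

\begin{proof}
The inner sum is geometric, and so it is $\ll\min\{N/(dm),1/\|\xi dm\|\}$. Group the terms according to the value of $dm$ and apply Lemma \ref{le:vino}.
\end{proof}

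\begin{lemma}\label{le:typeII}
Let $1\leq K\leq N^{1/2}$, and let $\mathcal E$ be a set of positive integers, each of which can be written as $rs$ with
\begin{equation}\label{eq:split}
r\leq\frac KH,\qquad rs^2\leq\frac N{HK}.
\end{equation}
If $|\alpha_m|,|\beta_n|\leq1$ and $a\in\{1,-1\}$, then
\[
\sum_{d\in\mathcal E}\bigg|\sum_{\substack{mn\in\J,\ n\sim K\\mn\equiv a\ (d)}}\alpha_m\beta_ne(\xi mn)\bigg|\ll NL^6Q^{-1/8}.
\]
\end{lemma}

\begin{proof}
Put $M=N/K$. The left side is bounded by $O(L^2)$ sums of the form
\[
\Sigma=\sum_{r\sim R}\sum_{m\leq M}\alpha_m\sum_{s\sim S}\epsilon_{r,s}\sum_{\substack{n\sim K,\ mn\in\J\\mn\equiv a\ (rs)}}\beta_ne(\xi mn),
\]
where $|\epsilon_{r,s}|\leq1$, $R\leq K/H$ and $RS^2\leq M/H$. Cauchy's inequality in $r$ and $m$ gives
\[
|\Sigma|^2\ll RM\sum_{r\sim R}\ \sum_{s,s'\sim S}\ \sum_{n,n'\sim K}\Big|\sum_me(\xi m(n-n'))\Big|,
\]
where $m$ is subject to $mn,mn'\in\J$, $mn\equiv a\pmod{rs}$ and $mn'\equiv a\pmod{rs'}$. If such an $m$ exists, then $n-n'=r(s,s')j$ for an integer $j$, and $m$ runs through an arithmetic progression in $[1,M]$ with difference $r[s,s']\leq8M/H$. Summing the geometric series, and then summing over $n$, we get
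\begin{equation}\label{eq:cauchy}
|\Sigma|^2\ll RN\sum_{r\sim R}\ \sum_{s,s'\sim S}\ \sum_{|j|\leq K/(r(s,s'))}\min\Big\{\frac M{r[s,s']},\frac1{\|\xi r^2ss'j\|}\Big\}.
\end{equation}
The terms with $j=0$ contribute $\ll RNML^3\leq N^2L^3/H$.

For $j\neq0$ put $t=ss'|j|$. Then $r^2t\leq r[s,s']K\leq8N/H$, and in particular $M/(r[s,s'])\leq N/(r^2t)$. So the remaining terms of \eqref{eq:cauchy} contribute $\ll NL\max_T\Sigma_T$, where $T\geq1$ satisfies $R^2T\leq8N/H$ and
\[
\Sigma_T=R\sum_{t\sim T}\tau_3(t)\sum_{r\sim R}\psi(\xi r^2t),\qquad\psi(y)=\min\Big\{Y,\frac1{\|y\|}\Big\},\qquad Y=\frac N{R^2T}.
\]
For any real $y,y'$, one of $\|y\|$ and $\|y'\|$ is at least $\frac12\|y+y'\|$, and therefore
\[
\psi(y)\psi(y')\leq2Y\psi(y+y').
\]
Also, an integer $k$ has at most $\sum_{t\mid k}\tau(k/t)=\tau_3(k)$ representations as $t(r^2+r'^2)$ in positive integers. Hence Cauchy's inequality in $t$ gives
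\[
\Sigma_T^2\ll R^2TL^8\sum_{t\sim T}\ \sum_{r,r'\sim R}\psi(\xi r^2t)\psi(\xi r'^2t)\ll NL^8\sum_{k\leq16R^2T}\tau_3(k)\psi(\xi k).
\]
In the last sum $k\leq N/w$ and $Y\leq16N/k$, so $\Sigma_T^2\ll N^2L^{13}Q^{-1/2}$ by Lemma \ref{le:vino}. It follows that $\Sigma\ll NL^4Q^{-1/8}$.
\end{proof}

\section{Factorizing the sieve moduli}\label{sec:factor}

We now check \eqref{eq:split} for our moduli. The linear case is the usual argument for well-factorability \cite[Lemma 12.16]{FI}, and the semilinear case is the argument of \cite[Section 9.2]{T}.

\begin{lemma}\label{le:factor}
Let $H\leq K\leq N^{1/2}$, and let $u\leq H$ be a positive integer. Suppose that $d\in\D^+$, or that $d\in\D^-$ and $K\geq Hz$. Then $du$ has a factorization satisfying \eqref{eq:split}.
\end{lemma}

\begin{proof}
Put $Y=\min\{K/H,N_0^{1/2}\}$, so that $Y\geq1$ and $Y\geq K/H^3$. It suffices to write $d=rs$ with
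\[
r\leq Y,\qquad rs^2\leq N_0/Y,
\]
since then $r(su)^2\leq H^5N_0/K=N/(HK)$. Let $d=p_1\cdots p_\nu$ with the primes in decreasing order.

Suppose that $d\in\D^+$. Then $p_1\cdots p_{j-1}p_j^2<N_0^{1/2}$ for every $j$. Starting from $r=s=1$, multiply each of $p_1,p_2,\ldots$ into $r$ or into $s$, keeping $r\leq Y$ and $s\leq N_0^{1/2}/Y$. This is always possible: if $p_j$ fitted into neither, then $p_1\cdots p_{j-1}p_j^2>N_0^{1/2}$. At the end, $rs^2\leq N_0/Y$.

Suppose that $d\in\D^-$ and $K\geq Hz$, so that $Y\geq z$. If $d\leq Y$, take $r=d$ and $s=1$. Otherwise let $r=p_1\cdots p_j$ be the longest initial product not exceeding $Y$. As $p_1<z$, we have $j\geq1$, and so $p_{j+1}\leq p_2<N_0^{1/7}$. Thus $r>YN_0^{-1/7}$, and $rs^2=d^2/r\leq N_0^{6/7+1/7}/Y$.
\end{proof}

\section{Verifying the approximation}\label{sec:verify}

\subsection{Reduction to divisor sums}

We now prove Proposition \ref{prop:approx}. Define $\tilde F^\pm$ and $\tilde\M$ by replacing $\rho$ with $\tilde\rho$ in \eqref{eq:F} and in the definition of $\M$. We have $|\theta^\pm|\leq\tau$, $|\rho-\tilde\rho|\leq2\tau$ and $\sum_{n\leq N}\tau(n)^3\ll NL^7$. So Lemma \ref{le:fund}(ii) and Cauchy's inequality give
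\begin{equation}\label{eq:l1}
\sum_x|F^\pm(x)-\tilde F^\pm(x)|+\sum_x|\M(x)-\tilde\M(x)|\ll NL^5w^{-1/2}.
\end{equation}
We may therefore use either version of each function. Note that
\begin{equation}\label{eq:open}
\tilde\rho(n)\theta^\pm(n)=\sum_{d\in\D^\pm}\sum_u\mu(d)\eta_u1_{du\mid n},
\end{equation}
where $d$ and $u$ are coprime and are determined by their product.

Given $A$, put $Q=L^B$ with $B$ large in terms of $A$. The minor arcs consist of the $QU$-minor frequencies, and the major arcs of all the others.

\subsection{Major arcs}

We use the Bombieri--Vinogradov theorem in the following form \cite{Pan}; see also \cite[Chapter 8]{PP} and \cite[Theorems 17.1 and 17.4]{IK}. If $g_0\ll1$ is supported on $[1,N^{3/4}]$, then for every fixed $A$,
\begin{equation}\label{eq:BV}
\sum_{v\leq N^{1/2}/H}\ \max_{y\leq N}\ \max_{(a,v)=1}\bigg|\sum_{(\ell,v)=1}g_0(\ell)\bigg(\sum_{\substack{\ell p\leq y\\\ell p\equiv a\ (v)}}1-\frac{\operatorname{li}(y/\ell)}{\varphi(v)}\bigg)\bigg|\ll NL^{-A}.
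\end{equation}
Here $\operatorname{li}(t)=\int_2^t dy/\log y$ for $t\geq2$, and $\operatorname{li}(t)=0$ otherwise. We may restrict $\ell p$ to an interval $\J\subset[N/H,N]$ and weight $p$ by $\log p=\log(\ell p)-\log\ell$. The main term in the inner bracket then becomes $|\J|/(\ell\varphi(v))$. This follows by partial summation from \eqref{eq:BV} for $g_0(\ell)$ and for $g_0(\ell)(\log\ell)/L$.

A frequency on the major arcs lies within $QU/N$ of a fraction, not necessarily reduced, whose denominator $q$ satisfies $U\mid q$ and $q\leq QU^2$. Both $q$ and $QU$ are bounded by a fixed power of $L$. For an interval $\J\subset I$ and a class $a\pmod q$, write
\[
\langle f\rangle=\sum_{x\in\J,\ x\equiv a\ (q)}f(x).
\]
After splitting into classes and summing by parts, it suffices to prove that
\begin{equation}\label{eq:major}
\langle F^\pm\rangle=V\delta^\pm\langle\M\rangle+O(NL^{-A'})
\end{equation}
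for every fixed $A'$, uniformly in $\J$, $a$ and $q$.

We may assume that $a\equiv b\pmod U$ and that no prime factor of $(q,P)$ divides $a(a-1)$, since otherwise $\M$ and $F^\pm$ vanish on the class. Then only those $u$ that are coprime to $q$ contribute to $\langle\tilde\M\rangle$ and $\langle\tilde F^\pm\rangle$. By Lemma \ref{le:fund}(i),
\begin{equation}\label{eq:majorM}
\langle\tilde\M\rangle=\frac{|\J|}q\sum_{(u,q)=1}\frac{\eta_u\tau(u)}u+O(H^2)=\frac{|\J|}q\prod_{p\mid P,\ p\nmid q}\Big(1-\frac2p\Big)+O(N/w).
\end{equation}

Now insert \eqref{eq:open} into $\langle\tilde F^\pm\rangle$. In $\langle\tilde F^-\rangle$, the conditions $x\equiv a\pmod q$ and $du\mid x-1$ place the prime $x$ in one reduced class modulo $duq$. In $\langle\tilde F^+\rangle$ we have $x=c\ell p+1$. The conditions $x\in\J$, $x\equiv a\pmod q$ and $du\mid x$ place $\ell p$ in an interval of length $|\J|/c$ and in one class modulo $duq/c$. This class is reduced, by \eqref{eq:local} and our assumption on $a$. Every $\ell$ in the support of $g$ is coprime to $uq$, and $c\varphi(q/c)=\varphi(q)$ because $6\mid q/c$.

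In each case the moduli are distinct and at most $N^{1/2}/H$. So the weighted form of \eqref{eq:BV}, with $g_0=1_{\{1\}}$ and with $g_0=g$ respectively, gives
\begin{equation}\label{eq:majorF}
\langle\tilde F^\pm\rangle=\delta^\pm\frac{|\J|}{\varphi(q)}\sum_{(u,q)=1}\frac{\eta_u}{\varphi(u)}+O(NL^{-A'}).
\end{equation}
Evaluate the sum over $u$ by Lemma \ref{le:fund}(i). Since $6\mid q$ and $q<w$, we have
\[
\frac1{\varphi(q)}\prod_{p\mid P,\ p\nmid q}\Big(1-\frac1{p-1}\Big)=\frac Vq\prod_{p\mid P,\ p\nmid q}\Big(1-\frac2p\Big).
\]
Thus \eqref{eq:major} follows from \eqref{eq:l1}, \eqref{eq:majorM} and \eqref{eq:majorF}.

\subsection{Minor arcs}

Let $\xi_0$ be $QU$-minor. We show that the Fourier transforms of $\tilde\M$, $\tilde F^+$ and $\tilde F^-$ at $\xi_0$ are all $\ll NL^{10}Q^{-1/8}$. As $V\delta^\pm\ll L^3$, this suffices when $B\geq8(A+13)$.

Detect the condition $x\equiv b\pmod U$ by additive characters. This replaces $1_X$ by $1_I$, and $\xi_0$ by one of the numbers $\xi=\xi_0+j/U$. Each of these is $Q$-minor, since $\|qU\xi_0\|\leq U\|q\xi\|$.

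For $\tilde\M$, the condition $u\mid x(x-1)$ defines $\tau(u)$ classes modulo $u$. The sum in question is therefore $\ll\sum_{u\leq H}\tau(u)\min\{N/u,1/\|\xi u\|\}$, and Lemma \ref{le:vino} applies.

For $\tilde F^+$, by \eqref{eq:open} it suffices to bound
\[
\sum_{d\in\D^+}\ \sum_{u\mid P,\ u\leq H}\bigg|\sum_{\substack{c\ell p+1\in I\\c\ell p\equiv-1\ (du)}}g(\ell)(\log p)e(\xi c\ell p)\bigg|.
\]
The inner sum is bilinear in $c\ell$ and $p$, and both variables exceed $N^{1/4}$. Split it according to whether $p\leq N^{1/2}$. In each part one of the variables is at most $N^{1/2}$, and we divide its range dyadically. This gives $O(L)$ sums with $\frac12N^{1/4}\leq K\leq N^{1/2}$. By Lemmas \ref{le:factor} and \ref{le:typeII}, each is $\ll NL^7Q^{-1/8}$.

For $\tilde F^-$, we replace $\Lambda'$ by $\Lambda$ at a cost of $N^{1/2+o(1)}$. It remains to bound
\[
\sum_{d\in\D^-}\ \sum_{u\mid P,\ u\leq H}\bigg|\sum_{\substack{x\in I\\x\equiv1\ (du)}}\Lambda(x)e(\xi x)\bigg|.
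\]
Let $y=N^{1/3}$. Vaughan's identity \cite[Proposition 13.4]{IK} states that, on integers exceeding $y$,
\[
\Lambda=\mu_{\leq y}*\log\ -\ (\mu_{\leq y}*\Lambda_{\leq y})*1\ +\ \mu_{>y}*(\Lambda_{>y}*1),
\]
where $*$ is Dirichlet convolution and the subscripts restrict the support. Both bracketed functions are bounded by $L$ on $[1,N]$. Regard each of the three terms as a sum over $x=mn$. Lemma \ref{le:typeI} handles the first term, after partial summation, and the part of the second term with $m\leq y$. In the rest of the second term we have $y<m\leq y^2$, and in the third we have $m,n>y$. So in both cases $m,n>y/5$. Splitting as for $\tilde F^+$, we get $O(L)$ bilinear sums with $y/10\leq K\leq N^{1/2}$. Since $y/10\geq y/H=Hz$, Lemmas \ref{le:factor} and \ref{le:typeII} again bound each of them by $O(NL^7Q^{-1/8})$.

This proves Proposition \ref{prop:approx}, and with it Proposition \ref{prop:model} and Theorems \ref{thm:binary} and \ref{thm:ternary}.\hfill$\Box$

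\end{document}
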